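\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introrem}[introthm]{Remark}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\Sc}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\DeclareMathOperator{\val}{val}
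\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Local expansions and regular singularities of relative characters of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative characters of real reductive groups with respect to spherical subgroups satisfy regular holonomic systems of differential equations. For $p$-adic groups, what has been known in comparable generality is a bound on the wavefront set. It locates the singularities but does not describe them.

Let $H_1,H_2$ be spherical subgroups of a $p$-adic reductive group $G$, with finite multiplicities. Let $\xi$ be an $H_1\times H_2$-equivariant distribution on $G$ which is finite under the Bernstein center. We prove the following.
\begin{itemize}
\item At every point of $G$ the distribution $\xi$ has a finite local expansion in Fourier transforms of generalized homogeneous distributions supported on the nilpotent cone. The expansion is exact on every test function that has been contracted sufficiently.
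\item If the characters of $H_i$ are trivial on the unipotent radicals, then $\xi$ is the push-forward, under a proper algebraic map, of a distribution with monomial singularities.
\end{itemize}
Both results follow from the theorem that $\xi$ is constructible in the sense of $p$-adic integration. We also obtain a Bernstein--Sato polynomial with coefficients in the Bernstein center, and polynomial bounds for $\xi$ near its singular set.

The first result extends the expansions of Howe, Harish-Chandra and Rader--Rallis, in asymptotic form, beyond symmetric pairs. The second is a non-Archimedean counterpart of regular holonomicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field of order $q$. Let $\mathbf G$ be a connected reductive group over $F$, let $G:=\mathbf G(F)$, and let $\fz$ be the Bernstein center of $G$. Fix algebraic subgroups $\mathbf H_1,\mathbf H_2\subset\mathbf G$ and smooth characters $\chi_i$ of $H_i$, and put
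$$\cI:=\Sc^*(G)^{(H_1\times H_2,\chi_1\times\chi_2)}.$$
Throughout the paper we assume that both pairs $(H,\chi)=(H_i,\chi_i)$ satisfy two conditions.
\begin{enumerate}
\item[(S)] $H$ has finitely many orbits on $P_0\backslash G$, where $P_0$ is a minimal parabolic subgroup.
\item[(F)] $\dim\Hom_H(\rho,\chi)<\infty$ for every irreducible smooth representation $\rho$ of $G$.
\end{enumerate}
These conditions hold for symmetric pairs \cite{Del}, for wavefront spherical varieties of split groups \cite[Theorem 5.1.5]{SV}, for Whittaker models \cite{Sha} and for Gan--Gross--Prasad pairs \cite{AGRS}. In particular, they hold on both sides of the Jacquet--Rallis trace formula. Condition (F) is conjectured for all spherical pairs, see \cite[\S1.2]{AGS}.

Aizenbud, Gourevitch and Sayag \cite{AGS} showed that the $\fz$-finite elements of $\cI$ are the relative characters of finite length representations, and that their wavefront sets lie in the nilpotent cone $\cN\subset\fg^*$. They regard this bound as a weaker but more general substitute for the local character expansion. In this paper we obtain an expansion itself, and describe the singularities of these distributions.

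\subsection{Local expansion of $\fz$-finite distributions}
Fix a lattice $\cL\subset\fg$ and a small compact open subgroup $K_0\subset G$ on which $\log$ is defined. Let $\Sc_m\subset\Sc(\fg)$ be the space of $\varpi^m\cL$-invariant functions supported in $\varpi^{-m}\cL$. For $f\in\Sc(\fg)$ and $t\in F^\times$ put $f_t(X):=f(t^{-1}X)$. For $x\in G$ let $f_{x,t}\in\Sc(G)$ be the function supported in $K_0x$ and given by
$$f_{x,t}(kx):=f_t(\log k).$$
A distribution on a vector space is \emph{$F^\times$-finite} if its dilates span a finite-dimensional space.

\begin{introthm}[see \S\ref{sec:exp} below]\label{thm:exp}
Let $\xi\in\cI$ be $\fz$-finite. For every $x\in G$ there is a unique $F^\times$-finite distribution $T_x$ on $\fg$ such that, for every $f\in\Sc(\fg)$ and all sufficiently small $t$,
\begin{equation}\label{eq:exp}
\xi(f_{x,t})=T_x(f_t).
\end{equation}
It has the following properties.
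\begin{enumerate}[(i)]
\item The Fourier transform of $T_x$ is supported in $\cN\cap(\fh_1+\Ad(x)\fh_2)^\perp$.
\item $T_x$ is equivariant under the adjoint action of $H_1\cap xH_2x^{-1}$, with the character $h\mapsto\chi_1(h)\chi_2(x^{-1}hx)$.
\item There are finitely many characters $\omega_j$ of $F^\times$ and integers $d_j\ge0$, independent of $x$, and distributions $T_{j,x}$ on $\fg$, such that
$$T_x(f_t)=\sum_j\omega_j(t)\val(t)^{d_j}\,T_{j,x}(f).$$
\item There are constants $a$ and $b(x)$ such that \eqref{eq:exp} holds whenever $f\in\Sc_m$ and $\val t\ge am+b(x)$.
\end{enumerate}
\end{introthm}

\begin{introrem}\label{rem:sharp}
In this generality \eqref{eq:exp} cannot be replaced by an equality of distributions on a fixed neighborhood of $x$, in any system of coordinates. We give an example in \S\ref{subsec:example}.
\end{introrem}

\subsection{Regular singularities and constructibility}
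We call a character of $H$ \emph{tame} if it is trivial on the unipotent radical of $H$. A \emph{monomial distribution} on $F^d$ is an exterior product of $d$ distributions on $F$, each of them $F^\times$-finite.

\begin{introthm}[see \S\ref{sec:sing} below]\label{thm:sing}
Suppose that $\chi_1,\chi_2$ are tame, and let $\xi\in\cI$ be $\fz$-finite. Then there are a smooth variety $\mathbf Y$, not necessarily connected or equidimensional, a proper morphism $p:\mathbf Y\to\mathbf G$ and a distribution $\mu$ on $Y$ such that
\begin{enumerate}[(i)]
\item $\xi=p_*\mu$;
\item near every point of $Y$, in suitable coordinates, $\mu$ is a finite sum of monomial distributions.
\end{enumerate}
\end{introthm}

Theorems \ref{thm:exp} and \ref{thm:sing} have a common source. Fix a non-trivial additive character $\psi$ of $F$. A function is \emph{constructible} if it is a polynomial in functions $\beta$, $z^\beta$ and $\psi(h)$. Here $z\in\bC^\times$, and $\beta$ and $h$ are semi-algebraic functions with values in $\bZ$ and $F$ respectively. The function is \emph{tame} if $\psi$ is not needed. A distribution is constructible if its values on any constructible family of test functions form a constructible function of the parameter. See \S\S\ref{subsec:fun}--\ref{subsec:dist} for the precise definitions.

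\begin{introthm}[see \S\ref{sec:char} below]\label{thm:main}
Every $\fz$-finite distribution in $\cI$ is constructible. If $\chi_1,\chi_2$ are tame, then it is tame.
\end{introthm}

There is no restriction on the residue characteristic, and no classification of representations is used.

\subsection{Applications}
The expansion is uniform on each Bernstein component. In fact it comes from a relation satisfied by all equivariant distributions in that component, $\fz$-finite or not. This relation plays the role of a Bernstein--Sato polynomial.

\begin{introthm}[see \S\ref{subsec:unif} below]\label{thm:unif}
Let $e_\ft\in\fz$ be the idempotent of a Bernstein component. There are a monic polynomial $B=\sum_iB_iX^i\in\fz[X]$, an open subgroup $\cO'\subset\cO^\times$ and constants $a,b(x)$ such that every $\xi\in e_\ft\cI$ satisfies
$$\xi(f_{x,ut})=\xi(f_{x,t})\qquad\text{and}\qquad\sum_i(B_i\xi)(f_{x,\varpi^it})=0$$
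for all $x\in G$, $u\in\cO'$, $f\in\Sc_m$ and $\val t\ge am+b(x)$.
\end{introthm}

Thus, for the relative characters of all irreducible representations $\pi$ in the component, \eqref{eq:exp} holds in the common range $\val t\ge am+b(x)+\deg B$. The exponents $\omega_j(\varpi)$ that occur are roots of the specialization of $B$ at $\pi$.

Next we give a relative version of Harish-Chandra's bound on characters. Embed $\mathbf G$ in some $\mathbf{SL}_r$, and let $K_m$ be the congruence subgroups of \S\ref{subsec:conv}.

\begin{introcor}[see \S\ref{subsec:bound} below]\label{cor:bound}
Let $\xi\in\cI$ be $\fz$-finite. There is a regular function $\Delta\ne0$ on $\mathbf G$ such that $\xi$ is given on $\{\Delta\neq0\}$ by a locally constant function $\theta$. For any such $\Delta$ put
$$n(g):=\max\big(0,\ \val\Delta(g),\ -\min_{i,j}\val g_{ij}\big).$$
Then there are $a,b$ such that $|\theta(g)|\le q^{an(g)+b}$, and $\theta$ is constant on $K_mg$ for $m\ge an(g)+b$.
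\end{introcor}

Theorem \ref{thm:main} also shows that $\sum_n\xi(1_{\Omega_n})X^n$ is a rational function for every definable sequence of compact open sets $\Omega_n\subset G$. This is immediate from Proposition \ref{prop:calc}(i).

\subsection{Related results}
For characters, the local expansion is due to Howe \cite{How} and Harish-Chandra \cite{HC}. For a symmetric subgroup $H_1=H_2$ it is due to Rader and Rallis \cite[\S7]{RR}. In these cases it holds on a neighborhood of the base point, which is more than Theorem \ref{thm:exp} asserts.

For the Jacquet--Rallis relative characters, W.~Zhang \cite{Zha} proved a truncated expansion, valid on a special class of test functions. It is a key input in the comparison of relative characters in \cite{Zha,BP}. Hammonds \cite[Question 1.1]{Ham} asks for an analog of the local character expansion for relative characters, and studies $\mathrm{PGL}_2\times\mathrm{GL}_1$. Theorem \ref{thm:exp} applies to all the pairs above, at all points and to all test functions. It does not compute the distributions $T_{j,x}$.

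Over $\mathbb R$, relative characters are holonomic \cite{AGM}, and regularity results were proved by W.-W.~Li \cite{Li}. Over $F$, the papers \cite{AGS,AGM} bound the dimension of the wavefront set. The stronger notion of a distribution of $\mathcal C^{\exp}$-class was introduced in \cite{CHLR} and studied as a replacement for holonomicity in \cite{AC}. Our constructible distributions are the semi-algebraic version of this notion, with complex powers allowed. The use of such functions in harmonic analysis was initiated by Hales. For certain supercuspidal characters near the identity, constructibility was proved in \cite{CCGS}, uniformly in the field. Here the field is fixed.

\subsection{Tools developed in this paper}

\subsubsection{Generalized matrix coefficients}
The main step is the following statement about smooth functions.

\begin{introthm}[see \S\ref{sec:coef} below]\label{thm:coef}
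Let $(H,\chi)$ satisfy (S) and (F). Let $V$ be a finite length representation of $G$, let $\ell\in\Hom_H(V,\chi)$ and let $v\in V$. Then $g\mapsto\ell(gv)$ is a constructible function on $G$. It is tame if $\chi$ is tame.
\end{introthm}

For symmetric spaces and split wavefront varieties this is close to the theory of asymptotics of \cite{Lag,KT} and \cite[\S5]{SV}. Our proof is different, and uses neither compactifications nor a Cartan decomposition of $G/H$.

\subsubsection{An integral formula}
In Proposition \ref{prop:formula} we write an arbitrary relative character as a stabilizing integral of products of generalized matrix coefficients. This rests on the support projections of Meyer and Solleveld \cite{MS}, which build on \cite{SS}. The formula for the depth projector in \cite{BKV} is of the same kind.

\subsection{Idea of the proof}
We repeatedly use one property of constructible functions: if $\Phi(s,n)$ is constructible, then it is an exponential polynomial in $n$ for large $n$, with constructible coefficients. So limits and regularized limits in $n$ are constructible, and we never need to estimate how fast a sequence stabilizes.

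\subsubsection{Sketch of the proof of Theorem \ref{thm:coef}}
Frobenius reciprocity leads to a distribution $D$ on $G$ which is equivariant under $H$ on the right and cuspidal under a parabolic subgroup $P$ on the left. We would like to argue by induction on the double cosets $PxH$. However, extending a distribution from an open double coset by regularization destroys the equivariance under $P$.

We therefore prove a stronger statement: a distribution is constructible as soon as its \emph{failure} to satisfy the equations of $D$ is constructible. This statement survives the induction. On a single double coset it follows from the finite generation theorem of \cite{AGS}.

\subsubsection{Sketch of the proofs of the other theorems}
Theorem \ref{thm:main} follows from Theorem \ref{thm:coef} and the integral formula. We obtain Theorem \ref{thm:exp} by expanding the constructible function $\xi(f_{x,t})$ at $t=0$, and Theorem \ref{thm:sing} by resolution of singularities. For Theorem \ref{thm:unif} we show that finitely many $\fz$-finite distributions detect all the relations that we need.

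\subsection{Structure of the paper}
\S\ref{sec:prel} collects what we use about pairs of finite type and about constructibility. Theorem \ref{thm:coef} is proved in \S\ref{sec:coef}, and Theorem \ref{thm:main} in \S\ref{sec:char}. Theorems \ref{thm:exp} and \ref{thm:unif} are proved in \S\ref{sec:exp}. Theorem \ref{thm:sing} and Corollary \ref{cor:bound} are proved in \S\ref{sec:sing}. Appendix \ref{app} contains the proofs of the statements in \S\ref{subsec:fun}.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}\label{subsec:conv}
\begin{itemize}
\item Bold letters denote varieties over $F$, and the corresponding plain letters denote their $F$-points. We put $\bN:=\bZ_{\ge0}$.
\item The embedding $\mathbf G\subset\mathbf{SL}_r$ makes $G$ a closed subset of $F^{r^2}$.
\item We put $K_n:=G\cap(1+\varpi^{n+c}\mathrm{Mat}_r(\cO))$ for $n\in\bN$, with $c$ fixed and large. In particular $K_0$ lies in an Iwahori subgroup, and $\vol K_n=q^{-n\dim\mathbf G}\vol K_0$.
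\item For a compact group $K$, we write $e_K$ for its Haar probability measure.
\item We put $L_gf(x):=f(g^{-1}x)$ and $R_gf(x):=f(xg)$. The space $\cI$ consists of all $\xi$ with $\xi(L_{h_1}R_{h_2}f)=\chi_1(h_1)\chi_2(h_2)\xi(f)$.
\item Induction and Jacquet functors are not normalized. For the Bernstein decomposition and other standard facts on smooth representations we refer to \cite{BD,Ren}.
\end{itemize}

\subsection{Pairs of finite type and relative characters}
Let $(\pi,V)$ have finite length, and let $\ell_1\in\Hom_{H_1}(V,\chi_1)$ and $\ell_2\in\Hom_{H_2}(\widetilde V,\chi_2)$. For $f\in\Sc(G)$ define $\pi(f)\ell_2\in V$ by
\begin{equation}\label{eq:smear}
\langle\tilde v,\pi(f)\ell_2\rangle=\int_Gf(x)\,\ell_2(x^{-1}\tilde v)\,dx .
\end{equation}
The distribution $f\mapsto\ell_1(\pi(f)\ell_2)$ lies in $\cI$ and is called a \emph{relative character} of $V$.

\begin{thm}[\cite{AGS}]\label{thm:AGS}$\,$
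\begin{enumerate}[(i)]
\item Let $(H,\chi)$ satisfy (S) and (F). Let $W:=\Sc(G)_{(H,\chi)}$ be the space of coinvariants for the right action. Then $W^K$ is finitely generated over the Hecke algebra of $K$, for every compact open subgroup $K\subset G$. Hence each Bernstein component of $W$ is finitely generated.
\item Every $\fz$-finite $\xi\in\cI$ is a relative character of a finite length representation.
\item For every Bernstein component $\ft$, the $\fz$-module $e_\ft\Sc(G)_{(H_1\times H_2,\chi_1\times\chi_2)}$ is finitely generated.
\item If $\xi\in\cI$ is $\fz$-finite then $WF_x(\xi)\subset\cN\cap(\fh_1+\Ad(x)\fh_2)^\perp$, where $T_xG$ is identified with $\fg$ by right translation.
\end{enumerate}
\end{thm}

Part (i) is the main theorem of \cite[Appendix B]{AGS}. Parts (ii) and (iii) are deduced from it in \cite[\S3 and \S4]{AGS}; these arguments use (i) only for the two pairs $(H_i,\chi_i)$. Part (iv) combines the wavefront theorem of \cite[\S1.1]{AGS} with the bound for equivariant distributions recalled in \cite[\S5.1]{AGS}.

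\subsection{Constructible functions}\label{subsec:fun}
A subset of $F^N\times\bZ^k$ is \emph{definable} if it is given by a first-order formula, with parameters, in the field $F$, the ordered group $\bZ$ and the map $\val$. A map is definable if its graph is. Examples of definable sets are compact open subsets of $G$, double cosets of algebraic subgroups, and $\{(g,n):g\in K_n\}$.

We use the following standard facts, see \cite{Mac,Den,SD,Clu} and \cite[\S3]{CGH}.
\begin{enumerate}
\item[(D1)] Let finitely many definable $\bZ$-valued functions on $F^N$ be given. Then there are polynomials $P_1,\dots,P_k$ and an integer $l\ge1$ with the following property. Partition $F^N$ according to the classes of the $P_j$ in $\{0\}\cup F^\times/F^{\times l}$. On each piece the given functions are affine functions, with rational coefficients, of the valuations of the non-zero $P_j$.
\item[(D2)] Let finitely many definable functions on $S\times\bZ$ be given. Then $S\times\bZ$ has a finite partition into cells
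$$\{(s,c+dk):\ s\in S',\ \alpha(s)\le k\le\alpha'(s)\},$$
where $c$ and $d\geq 1$ are integers, $S',\alpha,\alpha'$ are definable, and either bound may be absent. On each cell the $\bZ$-valued functions have the form $ak+\gamma(s)$, with $a\in\bZ$ and $\gamma$ definable, and the $F$-valued ones do not depend on $k$.
\item[(D3)] A definable surjection between subsets of affine spaces over $F$ has a definable section. The finite fibers of a definable map between such sets have bounded cardinality.
\item[(D4)] A definable $F$-valued function on an irreducible variety is continuous on a Zariski open dense subset. A definable function $F^\times\to F$ is given near $0$ by a convergent Puiseux series on each coset of some open subgroup of finite index.
\end{enumerate}
It follows from (D2) that every definable function $n_0:S\times\bN\to\bN$ satisfies
\begin{equation}\label{eq:linear}
n_0(s,m)\le am+b(s)
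\end{equation}
for some constant $a$ and some function $b$.

\begin{defn}
Let $S$ be definable. The algebra of \emph{constructible functions} on $S$ is the $\bC$-algebra generated by the functions $\beta$, $z^\beta$ and $\psi(h)$, where $z\in\bC^\times$ and $\beta:S\to\bZ$, $h:S\to F$ are definable. The subalgebra generated by the $\beta$ and $z^\beta$ is the algebra of \emph{tame} functions.
\end{defn}

Both algebras are stable under definable pull-back and complex conjugation. For functions with values in a finite-dimensional space, these terms refer to the coordinates.

\begin{prop}[see Appendix \ref{app}]\label{prop:calc}$\,$
\begin{enumerate}[(i)]
\item Let $\Phi$ be constructible on $S\times\bN$. There are finitely many distinct pairs $(z_j,d_j)\in\bC^\times\times\bN$, constructible functions $c_j$ on $S$ and a definable $n_0:S\to\bN$ such that
$$\Phi(s,n)=\sum_jc_j(s)z_j^nn^{d_j}\qquad\text{for }n\ge n_0(s).$$
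\item Let $\eta$ be a top-degree form on a smooth affine variety $\mathbf Y$. Let $\Phi$ be constructible on $S\times Y$, with $\Phi(s,\cdot)$ integrable against $|\eta|$ for every $s$. Then $s\mapsto\int_Y\Phi(s,\cdot)|\eta|$ is constructible.
\item Let $p:S'\to S$ be a definable surjection, and $\Phi$ a function on $S$. If $\Phi\circ p$ is constructible, so is $\Phi$.
\end{enumerate}
The same statements hold for tame functions.
\end{prop}

Part (ii) applies in particular to Haar measures on algebraic groups. In (i), denote the coefficient of the pair $(1,0)$ by $\CT_n\Phi(s,n)$. It depends linearly on the tail of the sequence $\Phi(s,\cdot)$, and equals the limit of the sequence when the limit exists. We record two consequences.
\begin{itemize}
\item If $\lim_n\Phi(s,n)$ exists for all $s$, then it is constructible.
\item If each sequence $\Phi(s,\cdot)$ is eventually zero, then $\Phi(s,n)=0$ for $n\ge n_0(s)$, with $n_0$ definable.
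\end{itemize}

\begin{lem}[see Appendix \ref{app}]\label{lem:char}
The matrix entries of a smooth finite-dimensional representation of a split torus are tame functions. A smooth character of the $F$-points of a linear algebraic group is constructible. If it is trivial on the unipotent radical, then it is a tame function.
\end{lem}

\begin{lem}[see Appendix \ref{app}]\label{lem:germ}
Let $S\subset F^N$ be definable and let $\Phi$ be constructible on $S\times F^\times$. Suppose that each $\Phi(s,\cdot)$ is invariant under an open subgroup of $\cO^\times$, which may depend on $s$. Then there are finitely many characters $\omega_j$ of $F^\times$, integers $d_j\geq0$ and constructible functions $c_j$ such that, for every $s$ and all sufficiently small $t$,
$$\Phi(s,t)=\sum_jc_j(s)\,\omega_j(t)\val(t)^{d_j}.$$
\end{lem}

\subsection{Constructible distributions}\label{subsec:dist}
Let $Y\subset F^N$ be definable and locally closed.

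\begin{defn}
A \emph{constructible family} in $\Sc(Y)$ is a family $\phi_s\in\Sc(Y)$, indexed by a definable set $S$, such that $(s,y)\mapsto\phi_s(y)$ is constructible. A distribution $\mu$ on $Y$ is \emph{constructible} if $s\mapsto\mu(\phi_s)$ is constructible for every such family. We define \emph{tame} distributions in the same way, with tame functions throughout.
\end{defn}

From here to the end of \S\ref{sec:char} we write only ``constructible''. The character $\psi$ enters these arguments only through $\chi,\chi_1,\chi_2$. Hence, when these characters are tame, the same arguments prove the tame statements.

Write $B(y,n):=y+\varpi^n\cO^N$. Constructibility can be tested on small balls.

\begin{lem}\label{lem:balls}
Let $\cB$ be a set of balls such that $\{(y,n)\in F^N\times\bN:B(y,n)\in\cB\}$ is definable. Assume the following.
\begin{enumerate}[(a)]
\item $B\cap Y$ is compact and non-empty for all $B\in\cB$.
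\item For each compact $C\subset Y$, all sufficiently small balls that meet $C$ lie in $\cB$.
\end{enumerate}
Let $\mu_t$ be distributions on $Y$, indexed by a definable set. Suppose that $\mu_t(1_{B(y,n)\cap Y})$ is a constructible function of $(t,y,n)$, for $B(y,n)\in\cB$. Then $(t,s)\mapsto\mu_t(\phi_s)$ is constructible for every constructible family $\phi_s$.
\end{lem}

\begin{proof}
By (D3) there is a definable map $r:F^N\to\overline Y$ sending each point to a nearest point of $\overline Y$. If $B\in\cB$ then $r(B)\subset B\cap\overline Y=B\cap Y$. The integral
$$q^{nN}\int_{|y|\le q^n,\ B(y,n)\in\cB}\phi_s(r(y))\,\mu_t(1_{B(y,n)\cap Y})\,dy$$
has a bounded integrand, so it is constructible in $(t,s,n)$. Fix $s$ and let $n$ be large. Then $\phi_s$ is constant on every set $B(y,n)\cap Y$, and all the balls $B(y,n)$ that meet its support lie in the domain of integration. So the integral equals $\mu_t(\phi_s)$. Now pass to the limit in $n$.
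\end{proof}

\section{Generalized matrix coefficients and the proof of Theorem \ref{thm:coef}}\label{sec:coef}

In this section $(H,\chi)$ satisfies (S) and (F), and $W=\Sc(G)_{(H,\chi)}$ as in Theorem \ref{thm:AGS}.

\subsection{Reduction to cuspidal data}

\begin{prop}[see \S\ref{subsec:ind}]\label{prop:cusp}
Let $P=MU$ be a parabolic subgroup of $G$. Let $\sigma$ be a finite length representation of $M$ that lies in a cuspidal Bernstein component $\fs$, and let $\Lambda:W\to\sigma$ be a $P$-equivariant map. Let $K_M\subset M$ be a compact open subgroup. Then $D:=\sigma(e_{K_M})\circ\Lambda$ is a constructible distribution on $G$, with values in the finite-dimensional space $E:=\sigma^{K_M}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
Let $(P_i,\sigma_i)$ run over the standard parabolic subgroups and the non-zero cuspidal Bernstein components of the corresponding Jacquet modules of $\widetilde V$. Frobenius reciprocity gives a map
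$$\widetilde V\to\bigoplus_i\Ind_{P_i}^G\sigma_i .$$
No Jacquet module of its kernel has a non-zero cuspidal component, so the map is injective.

As in \eqref{eq:smear}, the functional $\ell$ defines a $G$-map $j:\Sc(G)\to\widetilde V$ by
$$\langle j(f),w\rangle=\int_G f(x)\ell(x^{-1}w)\,dx.$$
It factors through $W$. The $i$-th component of $j(f)$ is the function $g\mapsto\Lambda_i(L_gf)$, for some $P_i$-map $\Lambda_i:W\to\sigma_i$.

Let $K$ be a compact open subgroup that fixes $v$. Then $j(1_{Kx})\in\widetilde V^K$ and
$$\ell(x^{-1}v)=\vol(K)^{-1}\langle j(1_{Kx}),v\rangle .$$
Consider the functionals on $\widetilde V^K$ obtained by evaluating the $i$-th component at some $g\in G$ and pairing with some $\tilde w\in\widetilde{\sigma_i}$. They separate the points of this finite-dimensional space, so they span its dual. Hence $\ell(x^{-1}v)$ is a finite linear combination of functions
$$x\mapsto\langle\tilde w,\Lambda_i(1_{gKx})\rangle .$$
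The family $(1_{gKx})_{x\in G}$ is constructible. Apply Proposition \ref{prop:cusp} with a subgroup $K_M$ that fixes $\tilde w$.
\end{proof}

\subsection{Almost equivariant distributions}
We keep the notation of Proposition \ref{prop:cusp}. Let $A$ be the maximal split torus in the center of $M$, and let $\Pi:=AK_MU$. This is a definable open subgroup of $P$. It acts on $E$ by a representation $\tau$ which is trivial on $K_MU$. By Lemma \ref{lem:char} and Proposition \ref{prop:calc}(iii), $\tau$ is constructible.

Let $e:=e_\fs*e_{K_M}$, an element of the Hecke algebra of $M$. On every smooth representation of $M$ it projects onto the $K_M$-invariants of the $\fs$-component. We let $e$ act on test functions through left translations. We have
\begin{equation}\label{eq:D}
D(R_h\phi)=\chi(h)D(\phi),\qquad D(L_p\phi)=\tau(p)D(\phi),\qquad D(e\phi)=D(\phi)
\end{equation}
for $h\in H$ and $p\in\Pi$.

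\begin{defn}
Let $Y\subset G$ be a locally closed union of double cosets $PxH$. An $E$-valued distribution $\mu$ on $Y$ is \emph{almost equivariant} if
\begin{enumerate}[(a)]
\item $\mu(R_h\phi)=\chi(h)\mu(\phi)$ for all $h\in H$ and $\phi\in\Sc(Y)$;
\item for every constructible family $\phi_s$ in $\Sc(Y)$, the functions
$$\mu(L_p\phi_s)-\tau(p)\mu(\phi_s)\qquad\text{and}\qquad\mu(e\phi_s)-\mu(\phi_s)$$
are constructible on $\Pi\times S$ and on $S$ respectively.
\end{enumerate}
\end{defn}

If $\phi_s$ is a constructible family, so are $L_p\phi_s$ and $e\phi_s$. Thus a constructible distribution that satisfies (a) is almost equivariant. We will prove the converse. Condition (F) enters through the next lemma.

\begin{lem}\label{lem:fin}
Let $O=PxH$, and let $Q$ be the space of $U$-coinvariants of $\Sc(O)_{(H,\chi)}$. There is a compact open set $C\subset O$ such that, with $O_0:=\Pi CH$, the function $1_{O\setminus O_0}\cdot e\phi$ has zero image in $Q$ for every $\phi\in\Sc(O)$.
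\end{lem}

The orbits of $\Pi\times H$ in $O$ are open. So $O_0$ is open and closed in $O$, and the function in the lemma lies in $\Sc(O)$.

\begin{proof}
Only one Bernstein component of $W$ contributes to $(W_U)_\fs$. By Theorem \ref{thm:AGS}(i) that component is finitely generated. The Jacquet functor preserves finite generation, so $(W_U)_\fs$ is generated over $M$ by finitely many vectors $w_i$. This representation is cuspidal, so the locally constant maps $m\mapsto e_{K_M}mw_i$ have compact support modulo $A$. Hence $eW_U$ is finitely generated over the Noetherian ring $\bC[A/(A\cap K_M)]$.

The space $\Sc(O)_{(H,\chi)}$ consists of the compactly supported sections of a line bundle over the locally closed set $O/H\subset G/H$. It is therefore a subquotient of $W$ as a representation of $P$. By exactness of the Jacquet functor, $eQ$ is a subquotient of $eW_U$. So $eQ$ is generated over $\bC[A]$ by the classes of finitely many test functions. Let $C$ contain their supports.

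Multiplication by $1_{O\setminus O_0}$ commutes with the actions of $\Pi$ and $H$. So it induces a $\bC[A]$-linear operator on $Q$. This operator kills the generators of $eQ$, and hence all of $eQ$.
\end{proof}

\begin{lem}\label{lem:orbit}
An almost equivariant distribution $\mu$ on a single double coset $O$ is constructible.
\end{lem}

\begin{proof}
Let $\gamma=(p,h)\in\Gamma:=\Pi\times H$ act by $L_pR_h$, and put $\tau'(\gamma):=\tau(p)\chi(h)$. For any constructible family $\phi_s$, the function
\begin{equation}\label{eq:defect}
(\gamma,s)\mapsto\mu(\gamma\phi_s)-\tau'(\gamma)\mu(\phi_s)
\end{equation}
is constructible. Let $\Gamma_0\subset\Gamma$ be a compact open subgroup on which $\tau'$ is trivial. Take $C$ and $O_0$ from Lemma \ref{lem:fin}. We may assume that $C$ is a finite disjoint union of $\Gamma_0$-orbits $C_i$. We prove that $\mu(\phi_s)$ is constructible for four successive kinds of families.

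\smallskip\noindent\emph{Step 1. Families supported in $C$.}
Averaging \eqref{eq:defect} over $\Gamma_0$ shows that $\mu(e_{\Gamma_0}\phi_s)-\mu(\phi_s)$ is constructible. Also $e_{\Gamma_0}\phi_s=\sum_ic_i(s)1_{C_i}$, with constructible $c_i$. So $\mu(\phi_s)$ is constructible.

\smallskip\noindent\emph{Step 2. Families supported in $O_0$.}
Consider the pairs $(B,\gamma)$, where $B$ is a ball, $\gamma\in\Gamma$, and $B\cap O_0$ is compact, non-empty and contained in $\gamma C$. The functions $\gamma^{-1}1_{B\cap O_0}$ form a constructible family supported in $C$. By Step 1 and \eqref{eq:defect}, $\mu(1_{B\cap O_0})$ is a constructible function of $(B,\gamma)$.

Let $\cB$ be the set of balls that occur in such pairs. By Proposition \ref{prop:calc}(iii), $\mu(1_{B\cap O_0})$ is constructible on $\cB$. The open sets $\gamma C$ cover $O_0$, so $\cB$ satisfies the conditions of Lemma \ref{lem:balls}. Hence $\mu|_{O_0}$ is constructible.

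\smallskip\noindent\emph{Step 3. Families with zero image in $Q$.}
Choose a cocharacter $\iota$ of $A$ such that conjugation by $\iota(\varpi)$ contracts $U$. Choose a compact open subgroup $U_0\subset U$ normalized by $\iota(\cO^\times)$. Put $U_n:=\iota(t)^{-1}U_0\iota(t)$, where $\val t=n$. This family is definable, the volumes $\vol U_n$ form a geometric progression, and every compact subset of $U$ lies in $U_n$ for large $n$.

Since $\phi_s$ has zero image in $Q$, the function $e_{U_n}\phi_s$ has zero image in $\Sc(O)_{(H,\chi)}$ for large $n$. For such $n$ we have $\mu(e_{U_n}\phi_s)=0$, that is,
$$\mu(\phi_s)=-\frac1{\vol U_n}\int_{U_n}\big(\mu(L_u\phi_s)-\mu(\phi_s)\big)\,du .$$
The right-hand side is constructible in $(s,n)$. Hence so is its limit $\mu(\phi_s)$.

\smallskip\noindent\emph{Step 4. Arbitrary families.}
Write
$$\mu(\phi_s)=\big(\mu(\phi_s)-\mu(e\phi_s)\big)+\mu(1_{O_0}\cdot e\phi_s)+\mu(1_{O\setminus O_0}\cdot e\phi_s).$$
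The first term is constructible by assumption, the second by Step 2, and the third by Lemma \ref{lem:fin} and Step 3.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cusp}}\label{subsec:ind}
By \eqref{eq:D}, $D$ is almost equivariant. We show that every almost equivariant distribution $\mu$ on $Y$ is constructible, by induction on the number of double cosets in $Y$. This number is finite by (S).

Let $O\subset Y$ be a double coset which is open in $Y$, and let $Z:=Y\setminus O$. By Lemma \ref{lem:orbit}, $\mu|_O$ is constructible. So we may assume that $Z\ne\emptyset$. Put
$$Y_n:=\{y\in Y:\ K_ny\cap Z=\emptyset\}.$$
These sets form a definable increasing family with union $O$. Each of them is open and closed in $Y$ and is right $H$-invariant. Define
$$\mu'(\phi):=\CT_n\,\mu(1_{Y_n}\phi),\qquad\phi\in\Sc(Y).$$
If $\phi_s$ is a constructible family in $\Sc(Y)$, then $1_{Y_n}\phi_s$ is a constructible family in $\Sc(O)$. So $\mu'$ is well defined and constructible, by Proposition \ref{prop:calc}(i). It agrees with $\mu$ on $\Sc(O)$. It is right $(H,\chi)$-equivariant because the sets $Y_n$ are $H$-invariant. Thus $\mu'$ is almost equivariant, and so is $\mu-\mu'$.

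The difference $\mu-\mu'$ vanishes on $\Sc(O)$, so it is given by a distribution $\nu$ on $Z$. We claim that $\nu$ is almost equivariant. Condition (a) is clear. Let $\cB$ be the set of balls $B$ that meet $Z$ and for which $B\cap Y$ is compact. The family $(1_{B\cap Z})_{B\in\cB}$ is the restriction of the constructible family $1_{B\cap Y}$, so condition (b) holds for it. Lemma \ref{lem:balls}, applied to the distributions $\nu\circ L_p-\tau(p)\nu$ and $\nu\circ e-\nu$, gives (b) for all families.

By induction $\nu$ is constructible. Hence so is $\mu(\phi)=\mu'(\phi)+\nu(\phi|_Z)$. \qed

\section{Relative characters and the proof of Theorem \ref{thm:main}}\label{sec:char}

\subsection{Preliminaries on the building}
Consider the reduced Bruhat--Tits building of $G$. For each level, Schneider and Stuhler \cite{SS} attach to every facet $\cF$ a compact open subgroup $U_\cF\subset G$, with $gU_\cF g^{-1}=U_{g\cF}$. As the level grows, the groups $U_\cF$ form a basis of neighborhoods of $1$. A subcomplex is \emph{convex} if, together with any two facets, it contains the intersection of all the apartments that contain them.

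\begin{thm}[{\cite[Theorem 2.12]{MS}}]\label{thm:MS}
Let $V$ be a smooth representation of $G$ and let $\Sigma$ be a finite convex subcomplex. Then
$$u_\Sigma:=\sum_{\cF\subset\Sigma}(-1)^{\dim\cF}e_{U_\cF}$$
acts on $V$ as an idempotent. Its image is the sum of the spaces $V^{U_y}$ over the vertices $y$ of $\Sigma$.
\end{thm}

\begin{lem}\label{lem:Sigma}
The set $\Sigma_n$ of fixed points of $K_n$ is a finite convex subcomplex. Every facet lies in $\Sigma_n$ for large $n$.
\end{lem}

\begin{proof}
The group $K_n$ lies in an Iwahori subgroup, so it preserves types. It therefore fixes pointwise each facet that it stabilizes, and $\Sigma_n$ is a subcomplex.

The set $\Sigma_n$ is closed and geodesically convex. Its intersection with an apartment is a closed convex union of facets, hence an intersection of half-apartments. The building is thick, so each half-apartment is an intersection of two apartments. Thus $\Sigma_n$ is convex in the above sense.

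If $\Sigma_n$ were unbounded, it would contain a geodesic ray. Then the open subgroup $K_n$ would lie in a proper parabolic subgroup, which is impossible. The last assertion holds because stabilizers of facets are open.
\end{proof}

\subsection{An integral formula}
Let $G^1\subset G$ be the common kernel of the absolute values of the rational characters of $G$. It is a definable open subgroup. It has finitely many orbits on the set of facets, and the stabilizer $G^1_\cF$ of each facet is compact and open. Put
$$\Omega_\cF(n):=\{g\in G^1:\ g\cF\subset\Sigma_n\}=\{g\in G^1:\ g^{-1}K_ng\subset G^1_\cF\}.$$
The first description shows that this set is compact. The second shows that the family $(\Omega_\cF(n))_{n\in\bN}$ is definable.

Let $\xi(f)=\ell_1(\pi(f)\ell_2)$ be a relative character of a finite length representation $V$. Choose the level so large that $V$ is generated by $V^{U_y}$ for some vertex $y$. Let $v_{\cF,i}$ and $\tilde v_{\cF,i}$ be dual bases of $V^{U_\cF}$ and $\widetilde V^{U_\cF}$.

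\begin{prop}\label{prop:formula}
For every $f\in\Sc(G)$ and all sufficiently large $n$,
$$\xi(f)=\sum_{\cF}\frac{(-1)^{\dim\cF}}{\vol G^1_\cF}\sum_i\int_{\Omega_\cF(n)}\int_Gf(x)\,\ell_1(gv_{\cF,i})\,\ell_2(x^{-1}g\tilde v_{\cF,i})\,dx\,dg ,$$
where $\cF$ runs over representatives of the $G^1$-orbits of facets.
\end{prop}

\begin{proof}
The vector $w:=\pi(f)\ell_2$ lies in a finite sum of spaces $V^{U_y}$. By Theorem \ref{thm:MS} and Lemma \ref{lem:Sigma}, $w=u_{\Sigma_n}w$ for large $n$. We have
$$e_{U_{g\cF}}w=\sum_i\langle g\tilde v_{\cF,i},w\rangle\,gv_{\cF,i}.$$
Summing over the facets of $\Sigma_n$ in the orbit of $\cF$ amounts to integrating this over $\Omega_\cF(n)$ and dividing by $\vol G^1_\cF$. Now apply $\ell_1$ and use \eqref{eq:smear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:AGS}(ii), $\xi$ is a relative character. Substitute a constructible family $f=\phi_s$ in Proposition \ref{prop:formula}. By Theorem \ref{thm:coef}, the integrand is a constructible function of $(s,x,g)$. For fixed $(s,n)$ it is locally constant and compactly supported on $\Omega_\cF(n)\times G$. So the right-hand side is constructible in $(s,n)$. Hence its limit $\xi(\phi_s)$ is constructible.
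\end{proof}

\section{Local expansions and the proofs of Theorems \ref{thm:exp} and \ref{thm:unif}}\label{sec:exp}

\subsection{Proof of Theorem \ref{thm:exp}}
Call a function on $F^\times$ \emph{finite} if its multiplicative translates span a finite-dimensional space. A finite function is determined by its germ at $0$. This gives the uniqueness of $T_x$.

\smallskip\noindent\emph{Step 1. A definable chart.}
The logarithm need not be definable, so we replace it. Let $\mathrm{pr}:\mathrm{Mat}_r(F)\to\fg$ be a linear projection, and put $\kappa(k):=\mathrm{pr}(k-1)$. Use the norm on $\fg$ defined by $\cL$. Since $K_0$ is small, for $k\in K_0$ we have
$$|\kappa(k)|=|\log k|\qquad\text{and}\qquad|\kappa(k)-\log k|\le C|\log k|^2.$$
Hence there is $c_0$ such that $f_t(\log k)=f_t(\kappa(k))$ for all $k\in K_0$, whenever $f\in\Sc_m$ and $\val t\ge3m+c_0$. So in Steps 2 and 3 we may define $f_{x,t}$ using $\kappa$.

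\smallskip\noindent\emph{Step 2. Existence and (iii).}
For $(x,X,w,t)\in G\times\fg\times F^\times\times F^\times$ put
$$\Phi(x,X,w,t):=\xi\big((1_{X+w\cL})_{x,t}\big).$$
This function is constructible by Theorem \ref{thm:main}. The ball $X+w\cL$ is stable under an open subgroup of $\cO^\times$, so Lemma \ref{lem:germ} applies. Let $\Phi^\infty$ be the resulting expansion, and let $(\omega_j,d_j)$ be the distinct pairs in it.

Characteristic functions of balls span $\Sc(\fg)$. So for every $f$ the function $t\mapsto\xi(f_{x,t})$ agrees near $0$ with a unique finite function
$$E_{x,f}(t)=\sum_j\omega_j(t)\val(t)^{d_j}T_{j,x}(f).$$
By uniqueness, each $T_{j,x}$ is linear, and $E_{x,f_u}(t)=E_{x,f}(ut)$. Put $T_x(f):=E_{x,f}(1)$. Then $T_x(f_t)=E_{x,f}(t)$. This proves \eqref{eq:exp} and (iii). It also shows that the dilates of $T_x$ lie in the span of the $T_{j,x}$.

\smallskip\noindent\emph{Step 3. Proof of (iv).}
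The function
$$R(x,m,n):=\int_{X\in\varpi^{-m}\cL}\int_{\val w=m}\int_{\val t=n}|\Phi-\Phi^\infty|^2\,dt\,dw\,dX$$
is constructible. For fixed $(x,m)$ only finitely many balls $X+w\cL$ occur, so $R(x,m,n)=0$ for large $n$. Hence $R$ vanishes for $n\ge n_0(x,m)$, with $n_0$ definable. The integrand is locally constant, so it vanishes in the same range. Now use \eqref{eq:linear}.

\smallskip\noindent\emph{Step 4. Proof of (i) and (ii).}
View $\xi$ near $x$ as a distribution near $0\in\fg$, by means of $X\mapsto\exp(X)x$. Let $\alpha\in\fg^*$ be a non-zero covector outside $WF_x(\xi)$. By the definition of the wavefront set, there are a test function $\rho$ with $\rho(0)\ne0$ and a neighborhood $\mathcal U$ of $\alpha$ such that the Fourier transform of $\rho\xi$ vanishes on $t^{-1}\mathcal U$ for all small $t$.

Let $f$ be the Fourier transform of an element of $\Sc(\mathcal U)$. For small $t$ we get
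$$\rho(0)\,\xi(f_{x,t})=(\rho\xi)(f_t)=0.$$
Thus $E_{x,f}=0$, and $T_x(f)=0$. So the Fourier transform of $T_x$ is supported in $WF_x(\xi)\cup\{0\}$, and (i) follows from Theorem \ref{thm:AGS}(iv).

For $h\in H_1\cap xH_2x^{-1}$ and small $t$ we have
$$(f\circ\Ad(h)^{-1})_{x,t}=L_hR_{x^{-1}hx}f_{x,t}.$$
This gives (ii). \qed

\subsection{Proof of Theorem \ref{thm:unif}}\label{subsec:unif}
We need a refinement of the Artin--Rees argument of \cite[\S4]{AGS}.

\begin{lem}\label{lem:AR}
Let $R$ be a finitely generated commutative $\bC$-algebra and $\cM$ a finitely generated $R$-module. For any countable set $\Xi\subset\cM\setminus\{0\}$ there is an ideal $J\subset R$ of finite codimension with $\Xi\cap J\cM=\emptyset$.
\end{lem}

\begin{proof}
We use induction on the length of a filtration of $\cM$ whose quotients have the form $R/\mathfrak p$, with $\mathfrak p$ prime. Let $\cM'\cong R/\mathfrak p$ be its first term. The induction hypothesis for $\cM/\cM'$ gives an ideal $J'$ with $(\Xi\setminus\cM')\cap J'\cM=\emptyset$.

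Countably many non-zero regular functions on an irreducible complex variety are simultaneously non-zero at some point. So there is a maximal ideal $\mathfrak m$ with $\Xi\cap\mathfrak m\cM'=\emptyset$. By the Artin--Rees lemma, $\mathfrak m^k\cM\cap\cM'\subset\mathfrak m\cM'$ for some $k$. Take $J:=J'\cap\mathfrak m^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
The algebra $R:=e_\ft\fz$ is finitely generated. Let $\cM$ be the finitely generated $R$-module of Theorem \ref{thm:AGS}(iii), so that $\cM^*=e_\ft\cI$. Write $[\phi]$ for the class of $e_\ft\phi$ in $\cM$.

Choose finite sets of generators of $R$ and of $\cM$. For a subfield $k\subset\bC$, let $R_0$ be the $k$-algebra generated by the first set, and $\cM_0$ the $R_0$-module generated by the second. There are only countably many compact open sets $\Omega\subset G$. So we can choose $k$ countable and such that $\cM_0$ contains all the classes $[1_\Omega]$. The ring $R_0$ is Noetherian and $\cM_0$ is countable. By Lemma \ref{lem:AR}, the map $\cM_0\to\cM/J\cM$ is injective for some ideal $J$ of finite codimension.

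The space $(\cM/J\cM)^*$ is finite-dimensional and consists of $\fz$-finite elements of $\cI$. Apply Theorem \ref{thm:exp} to a basis of it. We get $\cO'$, $a$, $b(x)$ and a monic polynomial $B'\in\bC[X]$ with the following properties. For $f\in\Sc_m$ and $\val t\ge am+b(x)$:
\begin{itemize}
\item $[f_{x,ut}]\equiv[f_{x,t}]$ modulo $J\cM$, for $u\in\cO'$;
\item the sequence $([f_{x,\varpi^nt}])_{n\ge0}$ is killed by $B'$ modulo $J\cM$, where $X$ acts by the shift.
\end{itemize}
By linearity we may assume that $f$ is the characteristic function of a ball. Then all these classes lie in $\cM_0$, so the first congruence is an equality.

Let $\mathcal K$ be the $R_0$-module of all sequences in $\cM_0$ that are killed by $B'$ modulo $J\cM$. Such a sequence is determined by its first $\deg B'$ terms. Thus $\mathcal K$ embeds in $\cM_0^{\deg B'}$ and is finitely generated. The shift is an endomorphism of $\mathcal K$. By the Cayley--Hamilton theorem it satisfies a monic polynomial with coefficients in $R_0$. Any monic lift $B\in\fz[X]$ of this polynomial gives the second relation.
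\end{proof}

\subsection{An example}\label{subsec:example}
We justify Remark \ref{rem:sharp}. Let $G=\mathrm{GL}_3(F)$, and let $H_1=H_2$ be the group of upper triangular matrices. Let $\xi$ be given by the continuous function
$$|g_{31}|\cdot|g_{21}g_{32}-g_{22}g_{31}|.$$
It is $H_1\times H_2$-equivariant. It is $\fz$-finite, since it lies in the dual of a principal series representation. Near $1$ its singular support is a union of two distinct smooth hypersurfaces with the same tangent space at $1$.

Suppose that in some analytic chart centered at $1$, the germ of $\xi$ is the germ of an $F^\times$-finite distribution. Then the singular supports of all the dilates of this germ lie in a finite union of germs of smooth hypersurfaces. So each of our two hypersurface germs is stable under a positive power of $\varpi$. A smooth germ with this property coincides with its tangent space. Then the two germs are equal, a contradiction.

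\section{Singularities and the proofs of Theorem \ref{thm:sing} and Corollary \ref{cor:bound}}\label{sec:sing}

\subsection{Structure of constructible distributions}
Let $\mathbf Z\subset\mathbf G$ be a closed irreducible subvariety, and let $\Delta$ be a regular function on $\mathbf G$. Suppose that $\mathbf Z^\circ:=\mathbf Z\cap\{\Delta\ne0\}$ is smooth and non-empty, and carries a nowhere vanishing top-degree form $\eta$. Let $\theta$ be a locally constant constructible function on $Z^\circ$. Following Igusa \cite{Igu}, for $f\in\Sc(G)$ put
$$I(f,\lambda):=\int_{Z^\circ}f\theta\,|\Delta|^\lambda|\eta|:=\sum_{n\in\bZ}q^{-n\lambda}\int_{Z^\circ,\ \val\Delta=n}f\theta\,|\eta| .$$

Let $A_n(f)$ be the integral of $f\theta|\eta|$ over $\{\val\Delta\le n\}$. It vanishes for $n\ll0$, and
$$I(f,\lambda)=(1-q^{-\lambda})\sum_nA_n(f)q^{-n\lambda}.$$
By Proposition \ref{prop:calc}, $A_n(f)$ is an exponential polynomial for large $n$. So the series converges for $\mathrm{Re}\,\lambda\gg0$ to a rational function of $q^{-\lambda}$. We call the constant term of its Laurent expansion at $\lambda=0$ an \emph{Igusa distribution}.

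Changing finitely many $A_n$ does not change this constant term. It is therefore a linear combination, with constant coefficients, of the coefficients of the exponential polynomial. Hence Igusa distributions are constructible, and they are tame if $\theta$ is.

\begin{prop}\label{prop:Igusa}
Every constructible distribution $\xi$ on $G$ is a finite sum of Igusa distributions. If $\xi$ is tame, each density $\theta$ can be taken to be a linear combination of functions
\begin{equation}\label{eq:mon}
\prod_j\omega_j(P_j)\val(P_j)^{d_j},
\end{equation}
where the $\omega_j$ are characters of $F^\times$ and the $P_j$ are invertible regular functions on $\mathbf Z^\circ$.
\end{prop}

\begin{proof}
We use Noetherian induction on the Zariski closure of the support of $\xi$. Let $\mathbf Z$ be an irreducible component of it, of dimension $d$. Apply Proposition \ref{prop:calc}(i) to the function
$$\Phi(y,n):=\xi(1_{B(y,n)\cap G}),\qquad (y,n)\in Z\times\bN .$$
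By (D1) and (D4) we can choose $\Delta$ and $\eta$ as above so that $\Delta$ vanishes on the other components, and so that $n_0$ and all the $c_j$ are locally constant on $Z^\circ$. Then, near any point of $Z^\circ$, all balls of a given small radius that meet $Z$ have the same $\xi$-mass.

Near such a point, $Z$ is the graph of a $1$-Lipschitz analytic function of $d$ of the coordinates. Small balls that meet $Z$ correspond to balls of the same radius in $F^d$. So $\xi$ is locally a multiple of the Haar measure in these coordinates. That measure is $\max_I|dy_I|$, where $I$ runs over the $d$-element sets of coordinates. Thus $\xi=\theta|\eta|$ on $\{\Delta\ne0\}$, with
$$\theta(y)=\max_I|dy_I/\eta|\cdot\lim_nq^{nd}\Phi(y,n).$$
This function is locally constant and constructible.

Suppose that $\xi$ is tame. Then $\theta$ is tame. Apply (D1) to it, and multiply $\Delta$ by those $P_j$ that are not identically zero on $\mathbf Z$. The characteristic function of a coset of $F^{\times l}$ is a linear combination of characters. So $\theta$ becomes a linear combination of functions \eqref{eq:mon}.

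Subtract from $\xi$ the Igusa distribution of $(\mathbf Z,\Delta,\eta,\theta)$. The difference is constructible, and tame if $\xi$ is. The Zariski closure of its support is strictly smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
By Theorem \ref{thm:main} and Proposition \ref{prop:Igusa}, it is enough to treat one Igusa distribution with density \eqref{eq:mon}, and then take a disjoint union. By \cite{Hir} there is a proper morphism $p:\mathbf Y\to\mathbf Z$ such that $\mathbf Y$ is smooth, $p$ is an isomorphism over $\mathbf Z^\circ$, and $\{\Delta\circ p=0\}$ is a divisor with strict normal crossings.

Near a point of $Y$ choose coordinates in which this divisor is $y_1\cdots y_k=0$. The pull-backs of $\Delta$ and $P_j$, and the coefficient of $p^*\eta$, are units times Laurent monomials in $y_1,\dots,y_k$. The exponents $a_i$ in the monomial for $\Delta$ are positive. Characters and valuations of units are locally constant. So the pull-back of $\theta|\Delta|^\lambda|\eta|$ is locally a linear combination of expressions
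$$q^{c\lambda}\prod_{i\le k}\omega'_i(y_i)|y_i|^{a_i\lambda}\val(y_i)^{d'_i}\;dy_1\cdots dy_d .$$
Each one-variable factor is a meromorphic family of distributions on $F$, whose Laurent coefficients are $F^\times$-finite. Hence the constant term $\mu$ at $\lambda=0$ is locally a finite sum of monomial distributions. Since $p$ is proper, $p_*\mu$ is defined, and it is the given Igusa distribution.
\end{proof}

\subsection{Proof of Corollary \ref{cor:bound}}\label{subsec:bound}
The existence of $\Delta$ follows from Theorem \ref{thm:main} and Proposition \ref{prop:Igusa}. For any such $\Delta$, the function $\theta(g)=\lim_m\xi(1_{K_mg})/\vol K_m$ is constructible on $\{\Delta\ne0\}$.

The sets $C_n:=\{g:n(g)\le n\}$ are compact and open, and form a definable family. Let $m_1(n)$ be the least $m$ with $K_mC_n=C_n$; it is a definable function. For $m\ge m_1(n)$ consider
$$\int_{C_n}\int_{K_m}|\theta(kg)-\theta(g)|^2\,dk\,dg .$$
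This is constructible in $(n,m)$, and for each $n$ it vanishes when $m$ is large. By Proposition \ref{prop:calc}(i) and \eqref{eq:linear}, it vanishes for $m\ge an+b$, for suitable integers $a,b$. This gives the local constancy.

For $g\in C_n$ we now have
$$|\theta(g)|^2\vol K_{an+b}\le\int_{C_n}|\theta|^2 .$$
The right-hand side is a constructible function of $n$, so it grows at most exponentially. The bound follows after enlarging $a$ and $b$. \qed

\appendix
\section{Constructible functions with complex exponents}\label{app}

We reduce the statements of \S\ref{subsec:fun} to (D1)--(D4) and the following case of \cite[\S\S3.1--3.2]{CGH}. Let $\Omega\subset S\times F^d$ be definable with bounded fibers $\Omega_s$, and let $h:\Omega\to F$ be definable. Then $\int_{\Omega_s}\psi(h(s,y))\,dy$ is a constructible function of $s$, and $\vol\Omega_s$ is a tame function of $s$.

\subsection{Proof of Proposition \ref{prop:calc}}
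(i) Apply (D2) to the definable functions that appear in $\Phi$. On each cell, $\Phi$ is an exponential polynomial in $k$ whose coefficients are constructible functions of $s$. Choose a definable $n_0$ so that only cells with no upper bound occur for $n\ge n_0(s)$. The congruence conditions on $n$ can be expressed by roots of unity, and we obtain the required formula.

Every exponential polynomial in $k$ has the form $E(k+1)-E(k)$ for another exponential polynomial $E$. So the same decomposition shows that $\sum_{|k|\le n}\Phi(s,k)$ is constructible in $(s,n)$, for every constructible $\Phi$ on $S\times\bZ$.

(ii) Using \'etale coordinates and (D3), we can partition $Y$, up to measure zero, into finitely many definable pieces that are mapped isomorphically onto open subsets of affine space. The density of $|\eta|$ in these coordinates is tame. So we may assume that $Y=F^d$ with the Haar measure.

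Write $\Phi=\sum_jE_j(\beta)\psi(h_j)$, where $\beta:S\times F^d\to\bZ^l$ is definable and the $E_j$ are exponential polynomials on $\bZ^l$. The integral of $\Phi(s,\cdot)$ over the set where $|y|\le q^n$ and $\beta\in[-n,n]^l$ equals
$$\sum_j\ \sum_{k\in[-n,n]^l}E_j(k)\int_{|y|\le q^n,\ \beta(s,y)=k}\psi(h_j(s,y))\,dy .$$
This is constructible in $(s,n)$, by \cite{CGH} and the remark on finite sums above. By dominated convergence it tends to $\int\Phi(s,y)\,dy$. By (i), this limit is constructible.

(iii) Replace each $\bZ$-coordinate $k$ of $S$ and of $S'$ by a variable $t\in F^\times$ with $\val t=k$. Call the resulting sets $\widetilde S$ and $\widetilde S'$. By (D3) there is a definable map $\widetilde S\to\widetilde S'$ over $S$. So the pull-back of $\Phi$ to $\widetilde S$ is constructible. Integrating it over the sets $\{\val t=k\}$ against $dt/|t|$ gives a non-zero constant multiple of $\Phi$.

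None of these steps introduces $\psi$, so the tame statements follow as well. \qed

\subsection{Proof of Lemma \ref{lem:char}}
The matrix entries of a smooth finite-dimensional representation of $(F^\times)^d$ are linear combinations of functions $\prod_i\omega_i(t_i)\val(t_i)^{d_i}$. A character of $F^\times$ is the product of a function $z^{\val t}$ and a character that is trivial on some $F^{\times l}$. This proves the first assertion.

Let $\chi$ be a smooth character of $H$, and let $H=H'\ltimes N$ be a Levi decomposition. The restriction of $\chi$ to $N$ factors through the vector group $N/[N,N]$. So it has the form $\psi\circ h$ for a regular function $h$, and we can take $h=0$ if $\chi$ is tame.

By the Cartan decomposition, $H'=CTC$ for a split torus $T$ and a compact open set $C\subset H'$. The pull-back of $\chi$ to $C\times T\times C\times N$ under multiplication is constructible, and it is tame if $h=0$. Apply Proposition \ref{prop:calc}(iii). \qed

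\subsection{Proof of Lemma \ref{lem:germ}}
We first show that any tame function $\Phi$ has an expansion as in the lemma, with no invariance assumption. Apply (D1) to $\Phi$, and partition $S$ according to the orders of vanishing of the polynomials $P_j(s,\cdot)$ at $t=0$. For fixed $s$ and small $t$, the element $P_j(s,t)$ has the same valuation and the same class modulo $F^{\times l}$ as its lowest term in $t$. Substituting these terms gives the expansion.

In general write $\Phi=\sum_i\Phi_i\,\psi(h_i)$, with $\Phi_i$ tame. By (D4), for each $s$ the function $h_i(s,t)$ has finitely many limit values in $\mathbb P^1(F)$ as $t\to0$. Let $h_i^\circ(s,t)$ be the one closest to $h_i(s,t)$ in the standard metric on $\mathbb P^1(F)$, and let it be $\infty$ in case of a tie. This function is definable and takes finitely many values for each $s$. By (D3), it depends only on $s$ on each piece of some finite definable partition of $S\times F^\times$. Hence
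$$\Phi^\circ:=\sum_i\Phi_i\cdot1_{\{h_i^\circ\ne\infty\}}\,\psi(h_i^\circ)$$
is a finite sum of products of a constructible function of $s$ and a tame function of $(s,t)$. By the first paragraph it has the required expansion.

It remains to prove that $\Phi(s,t)=\Phi^\circ(s,t)$ for fixed $s$ and small $t$. Let $\cO'$ be a sufficiently small congruence subgroup of $\cO^\times$. Then $\Phi(s,\cdot)$ is $\cO'$-invariant, and so are the $\Phi_i(s,\cdot)$ near $0$. With $du$ the Haar probability measure on $\cO'$, we get
$$\Phi(s,t)=\sum_i\Phi_i(s,t)\int_{\cO'}\psi(h_i(s,tu))\,du .$$
Let $t$ tend to $0$ in a coset on which $h_i(s,\cdot)$ is a Puiseux series. If this series has no pole, then the integral equals $\psi(h_i^\circ(s,t))$ for small $t$.

Suppose that the series has a pole of order $\rho>0$. For $\cO'$ and $t$ small, the map $u\mapsto h_i(s,tu)$ multiplies all distances in $\cO'$ by the constant $|\rho\,h_i(s,t)|$. So it carries $du$ to the uniform measure on a ball whose radius tends to infinity as $t\to0$. Hence the integral vanishes for small $t$, as required. \qed

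\end{document}
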